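\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\uH}{\overline H}
\newcommand{\lH}{\underline H}
\newcommand{\ban}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\elimsup}{ess\,lim\,sup}

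\title{Entropy Solutions and the Dirichlet Problem for Conservation Laws
with Monotone Flux over General Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for
$\partial_t\beta(u)=\dv_x a(u,\nabla u)$ on an arbitrary bounded open subset of
space-time. We assume only that $\beta$ is continuous and strictly increasing, and
that $a$ is continuous and monotone in the gradient. There is no growth, coercivity,
or structure condition, so that hyperbolic conservation laws, anisotropic degenerate
parabolic equations, and doubly nonlinear and flux-saturated diffusions are treated
together. For every continuous datum $g$, the upper and lower Perron solutions are
shown to be entropy solutions. They coincide for $g+\lambda$, for all constants
$\lambda$ outside a countable set. At such data the solution depends continuously on
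the datum, and it is the limit of the solutions of regularized equations on interior
approximations of the open set. An explicit example shows that exceptional constants
do occur. The proof rests on a capacity, defined as the total production needed to keep
a solution between two obstacles, whose increments control $L^1$ distances.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{eq}
\partial_t\beta(u)=\dv_x a(u,\nabla u)\quad\text{in }\Omega,
\qquad u=g\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R\times\R^d$ is any nonempty bounded open set and
$g\in C(\partial\Omega)$. Throughout, $\beta\in C(\R)$ and
$a\in C(\R\times\R^d;\R^d)$ satisfy
\begin{equation}\label{hyp}
\beta\ \text{is strictly increasing},\qquad
\big(a(\xi,p)-a(\xi,q)\big)\cdot(p-q)\ge0\quad\text{for all }\xi,p,q,
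\end{equation}
and nothing more.

The motivation comes from the foundations of continuum physics. Building on the theory
of divergence-measure fields of Chen-Frid \cite{CF}, Chen-Comi-Torres \cite{CCT} showed
that a balance law makes sense on \emph{every} bounded open set. The Cauchy flux through
the boundary is a normal trace, and it is the limit of classical fluxes through the
boundaries of interior approximations of the set. Chen-Irving-Torres \cite{CIT} extended
this to measure-valued fields. A balance law becomes an equation once a constitutive
relation is given. One then wants to know whether boundary values determine the state
inside such a general set, and whether the state, like the flux, can be computed from
interior approximations. We answer these questions for scalar laws satisfying \eqref{hyp}.

This class contains the hyperbolic laws $a=-f(\xi)$, the degenerate
parabolic-hyperbolic equations $a=B(\xi)p-f(\xi)$ with $B\ge0$, the porous medium, fast
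diffusion, and $p$-Laplace equations, and saturated fluxes such as the relativistic heat
flux $|\xi|p/\sqrt{\xi^2+|p|^2}$. It is closed under sums of fluxes, and it allows
non-variational fluxes of arbitrarily fast growth. Solutions may have shocks, and they
need not attain their boundary values even when $\partial\Omega$ is smooth.

One line of earlier work is the entropy theory that began with Kruzhkov \cite{Kr}.
The Dirichlet problem was solved for hyperbolic laws by Bardos-le Roux-N\'ed\'elec
\cite{BLN} and Otto \cite{Otto}, and for isotropic degenerate equations by Carrillo
\cite{Car} and Mascia-Porretta-Terracina \cite{MPT}. For anisotropic equations, see
Chen-Perthame \cite{CP} for the Cauchy problem and Frid-Li \cite{FL} for a boundary value
problem. Fluxes that are nonlinear in the gradient were treated by
Andreianov-Bendahmane-Karlsen-Ouaro \cite{ABKO} and, in the saturated case, by
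Andreu-Caselles-Maz\'on-Moll \cite{ACMM}. Each of these theories uses a particular
structure of the flux, and the boundary value problems are posed on cylinders with a
regular base.

A second line is potential theory, where Wiener \cite{W} solved the Dirichlet problem for
the Laplacian on every bounded open set by exhausting it from the inside. A datum is
called \emph{resolutive} when its upper and lower Perron solutions agree. Perron's method
was developed for the $p$-parabolic equation by Kilpel\"ainen-Lindqvist \cite{KL}.
Resolutivity of continuous data in general space-time sets, asked for in \cite{BBGP}, was
proved for that equation only recently, by Avelin-Parviainen \cite{AP}. There constants
may be added to solutions. For the porous medium equation, where they may not,
Kinnunen-Lindqvist-Lukkari \cite{KLL} proved resolutivity in cylinders, and
Bj\"orn-Bj\"orn-Gianazza-Siljander \cite{BBGS} obtained a strict comparison principle in
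general sets. From \cite{BBGS} we take the idea of using strict inequalities in the Perron
classes.

We define entropy sub- and supersolutions for the whole class \eqref{hyp}, and with them
the Perron solutions $\lH g$ and $\uH g$. Our main result, Theorem \ref{main}, states that
both are entropy solutions and that they interlace:
\begin{equation}\label{interlace}
\lH g\ \le\ \uH g\ \le\ \lH g'\qquad\text{whenever } g<g'\text{ on }\partial\Omega.
\end{equation}
Consequently, \emph{for every bounded open set, every flux satisfying \eqref{hyp}, and every
continuous $g$, the datum $g+\lambda$ is resolutive for all but countably many
$\lambda\in\R$.} At a resolutive datum the solution depends continuously on the datum. It is
also the limit of the solutions on interior approximations of $\Omega$, for any monotone
regularization of the flux, such as vanishing viscosity (Theorem \ref{stab}).

The exceptional set cannot be dropped: Example \ref{ex} gives a non-resolutive datum in a
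cylinder. Symmetries of the equation can rule out exceptions (Corollary \ref{sym}). We do not
decide whether exceptions can occur when $\partial\Omega$ is Lipschitz. Thus, for the special
fluxes and regular cylinders mentioned above, our theorem does not replace the known uniqueness
results for all data.

The first inequality in \eqref{interlace} is a comparison principle. Our notion of solution
combines the kinetic formulation of Lions-Perthame-Tadmor \cite{LPT} with Minty's monotonicity
device \cite{Min}. In the manner of Kuznetsov \cite{Ku}, we double the variables between a
solution and an approximate solution. The approximations solve variational inequalities with a
gradient constraint, as in Hartman-Stampacchia \cite{HS}, which is why the growth of $a$ plays
no role.

The second inequality is the main point, since neither barriers nor compactness estimates are
available. We confine the solution between two obstacles and record the total production that the
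obstacles must supply. This \emph{capacity} decreases when the obstacles recede, and the decrease
bounds the $L^1$ change of the solution. Hence the limit does not depend on the order in which the
two obstacles are withdrawn from $\Omega$. One order produces supersolutions and the other produces
subsolutions, which gives \eqref{interlace}.

In \S2 we define entropy solutions and identify their Cauchy flux in the $BV$ case. The Lipschitz
approximations are built in \S3, and the capacity is studied in \S4. In \S5 we prove the entropy
inequalities for limits of approximations, and the comparison principle. The Dirichlet problem is
solved in \S6, interior approximations are treated in \S7, and \S8 contains the counterexample.

\section{Basic Notations and Entropy Solutions}

Let $n=d+1$, $y=(t,x)$, $D=(\partial_t,\nabla)$, and let $\dv$ be the divergence in $y$.
We write $P=(p_0,p)\in\R^n$, denote the unit time direction by $\mathbf e_0$, and normalize
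$\beta(0)=0$. With
\[
A(\xi,P):=\big(-\beta(\xi),\,a(\xi,p)\big),
\]
the equation reads $\dv A(u,Du)=0$, and $A$ is monotone in $P$. Inequalities between measurable
functions hold almost everywhere. By $\varrho_\delta$ we denote a standard even mollifier
supported in the ball of radius $\delta$.

To a bounded function $u$ we associate $\chi(y,\xi)=\one_{\{\xi<u(y)\}}$ and the measure $\nu$
on its graph given by $\ban{\nu,\psi}=\int\psi(y,u(y))\,dy$.

\begin{definition}\label{sol}
A \emph{kinetic pair} for $u$ on an open set $\G\subset\R^n\times\R$ is a pair of distributions
$(J,m)$ on $\G$, with values in $\R^n$ and $\R$, such that
\begin{gather}
\dv J+\partial_\xi m=0,\label{k1}\\
\mu_P:=m-P\cdot J-\dv\big(A(\xi,P)\chi\big)+P\cdot A(\xi,P)\,\nu\ \ge0
\qquad\text{for every }P\in\R^n.\label{k2}
\end{gather}
A function $u\in L^\infty(\Omega)$ is an \emph{entropy subsolution} if it has a kinetic pair on
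$\Omega\times\R$ with $m=0$ for all large $\xi$. It is an \emph{entropy supersolution} if it has
one with $m=0$ for all large $-\xi$, and an \emph{entropy solution} if it has one with $m=0$ for
all large $|\xi|$.
\end{definition}

\begin{remark}\label{elem}
We shall use three direct consequences of the definition.
\begin{enumerate}
\item[(i)] On an open set where $\chi$ is constant, \eqref{k2} reads $m\ge P\cdot J$ for all $P$,
so that $J=0$ there. In particular, the field $F:=\int J\,d\xi$ is defined, and $\dv F=0$ for an
entropy solution.
\item[(ii)] Since $\mu_P$ is affine in $p_0$, the time component of $J$ is $J_0=-\beta(\xi)\nu$.
\item[(iii)] The pair $(-J(y,-\xi),m(y,-\xi))$ is a kinetic pair for $-u$ and the flux
$-A(-\xi,-P)$, which again satisfies \eqref{hyp}. This \emph{reflection} exchanges sub- and
supersolutions.
\end{enumerate}
\end{remark}

The meaning of \eqref{k2} is seen on Lipschitz functions, for which $D\chi=Du\,\nu$. If
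\begin{equation}\label{lip}
J=A(u,Du)\,\nu,\qquad m=A(u,Du)\cdot Du\,\nu,
\end{equation}
then $\mu_P=e_P(u)\nu$, where
\[
e_P(u):=\big(A(u,Du)-A(u,P)\big)\cdot(Du-P)\ge0.
\]

\begin{lemma}\label{classical}
Let $u$ be bounded and locally Lipschitz in $\Omega$. If $\dv A(u,Du)=0$, then $u$ is an entropy
solution. If $\dv A(u,Du)\ge0$, then $u$ is an entropy subsolution, and it remains one after it is
replaced on $\{t>t_0\}$ by a constant $k\le\inf u$.
\end{lemma}

\begin{proof}
Let $\sigma=\dv A(u,Du)\ge0$. Testing with $\Psi(y,u(y))$ shows that \eqref{k1} holds once the
nonnegative measure $\sigma\one_{\{\xi<u\}}$ is added to $m$ in \eqref{lip}. For the last
assertion, use this pair on $\{t<t_0\}$ and the pair \eqref{lip} of the constant on $\{t>t_0\}$,
and add $\delta_{t=t_0}\big(\beta(u)\one_{\{\xi<u\}}-\beta(k)\one_{\{\xi<k\}}\big)$ to $m$.
Then \eqref{k1} holds, and the part of $\mu_P$ on $\{t=t_0\}$ is
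$\delta_{t=t_0}\big(\beta(u)-\beta(\max\{\xi,k\})\big)_+$.
\end{proof}

For an entropy solution and a smooth convex function $\eta$, \eqref{k1}--\eqref{k2} give
\begin{equation}\label{entropy}
\dv Q_\eta=-\int\eta''\mu_0\,d\xi\le0,\qquad
Q_\eta:=\int\eta''(\xi)A(\xi,0)\chi\,d\xi-\int\eta'(\xi)J\,d\xi,
\end{equation}
where $\eta''$ may be taken with compact support. If $\beta(\xi)=\xi$ and $a=-f(\xi)$, then
\eqref{k2} forces $J=A\nu$, and \eqref{entropy} is Kruzhkov's condition. In general, Definition
\ref{sol} involves no derivative of $u$. The next proposition, which is not needed later, shows
that it contains the constitutive relation as soon as $Du$ is a measure.

\begin{proposition}
Let $u\in BV_{\rm loc}(\Omega)$ be an entropy solution, and write $Du=P_u\,dy+D^su$. Then $F$ is a
divergence-free Radon measure, and
\[
F=A(u,P_u)\,dy+F^s,\qquad |F^s|\ll|D^su|.
\]
If $a(\xi,p)=o(|p|)$ as $|p|\to\infty$, locally uniformly in $\xi$, then $F^s=0$.
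\end{proposition}

\begin{proof}
We use standard facts from \cite[Chapter 3]{AFP}. By the coarea formula, $D\chi$ is a measure whose
total variation projects to $|Du|$. By \eqref{k2}, $m$ and $J$ are measures too. Let $Z$ be a
Lebesgue null set that carries the singular parts of the projections of $|D\chi|$, $|J|$, and $|m|$.

On $Z\times\R$ we have $P\cdot J\le m-A(\xi,P)\cdot D\chi$ for all $P$. Hence $|J|\ll|D\chi|$
there, and $J=0$ there if $a=o(|p|)$. Outside $Z\times\R$, the chain rule gives $D\chi=P_u\nu$.
So, off the graph of $u$, we have $J=0$ and $m\ge0$. On the graph we may write $J=F^a\nu$ and
$m=m^a\nu$, and
\begin{equation}\label{ac}
m^a-P\cdot F^a\ge A(u,P)\cdot(P_u-P)\qquad\text{for all }P.
\end{equation}

Almost every $y_0$ is a Lebesgue point of $F^a$ and $m^a$, a point of zero density for the singular
parts, and a point of approximate differentiability of $u$. Let $l$ be the affine approximation of
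$u$ at $y_0$, with gradient $\bar P=P_u(y_0)$. Let $\zeta_s(y)=\zeta((y-y_0)/s)$, where
$0\le\zeta\in C_c^\infty$ and $\int\zeta=1$, and let $h=\arctan$. Testing \eqref{k1} with
$s\,\zeta_s\,h((\xi-l)/s)$ gives
\[
\ban{m-\bar P\cdot J,\ \zeta_s h'((\xi-l)/s)}
=-\ban{J,\ s\,D\zeta_s\,h((\xi-l)/s)}=o(s^n)\qquad\text{as }s\to0.
\]
The left-hand side is at least $s^n(m^a-\bar P\cdot F^a)(y_0)+o(s^n)$. Thus
$m^a\le P_u\cdot F^a$, and \eqref{ac} yields $(F^a-A(u,P))\cdot(P_u-P)\ge0$ for all $P$. Letting
$P\to P_u$ from all directions, we obtain $F^a=A(u,P_u)$.
\end{proof}

\section{Lipschitz Approximations between Two Obstacles}

We place $\overline\Omega$ in a large flat torus $\T=\R^n/(L\mathbb Z)^n$. Choose a smooth positive
periodic function $\vartheta(t)$ with $\vartheta'\ge-1$, and with $\vartheta'=-1$ on an open
neighborhood $\N$ of $\overline\Omega$. Set $c=(1+\vartheta')/\vartheta$. Then
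\begin{equation}\label{weight}
c\ge0,\qquad c\not\equiv0,\qquad c=0\ \text{ on }\N,\qquad c\,\vartheta-\vartheta'=1.
\end{equation}
We shall solve approximately the equation $-\dv A(v,Dv)+c\beta(v)+r=0$ on $\T$, where $r$ is the
reaction of the obstacles. Its weak form and the weighted mass of the reaction are denoted by
\[
\ell_v(W):=\int_\T A(v,Dv)\cdot DW+\big(c\beta(v)+r\big)W\,dy,
\qquad \Rc(r):=\int_\T\vartheta|r|\,dy.
\]
A number $M>0$ is fixed until \S5. It will be chosen larger than the boundary data.

\begin{definition}
A \emph{channel} is a set $O=\{(y,\xi)\in\T\times\R: f^-(y)<\xi<f^+(y)\}$, where
$f^-:\T\to[-\infty,M)$ is upper semicontinuous, $f^+:\T\to(-M,\infty]$ is lower semicontinuous, and
$f^-<f^+$. It is \emph{regular} if $f^\pm$ are finite and continuous. The letter $T$ always denotes
a regular channel.
\end{definition}

By a partition of unity, a smooth function can be inserted strictly between an upper semicontinuous
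function and a strictly larger lower semicontinuous one. Hence every channel $O$ contains the graph
of a smooth function $\varphi$ with $|\varphi|<M$, and every compact subset of $O$ lies in some
$T\Subset O$.

\begin{definition}\label{approx}
Let $\gamma>0$. A \emph{$\gamma$-approximation} in $T=\{f^-<\xi<f^+\}$ is a pair $(v,r)$, with $v$
Lipschitz on $\T$, $|v|\le M$, and $r\in L^\infty(\T)$, such that:
\begin{enumerate}
\item[(i)] $r\le0$ where $v\le f^+$, and $r\ge0$ where $v\ge f^-$;
\item[(ii)] $\int_\T\dist(v,[f^-,f^+])\,dy\le\gamma$;
\item[(iii)] there is $\eps>0$ such that
\begin{equation}\label{A}
\ell_v(W)\ \ge\ \eps\int_\T\theta|Dv|\,dy-\gamma\|E\|_\infty
\end{equation}
whenever $W$ is Lipschitz and $DW=-\theta Dv+E$ with $\theta,E\in L^\infty$ and $\theta\ge0$.
\end{enumerate}
It is \emph{pinned} to $\varphi$ on a closed set $\Gamma$ if $v=\varphi$ on $\Gamma$ and \eqref{A} is
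required only for $W$ vanishing on $\Gamma$. Unless we say otherwise, $\Gamma=\emptyset$.
\end{definition}

\begin{remark}\label{perturb}
This notion is invariant under reflection. It is also stable under perturbations of $a$. If
$|\tilde a-a|\le\kappa$ on the range of $(v,\nabla v)$, then replacing $a$ by $\tilde a$ changes
$\ell_v(W)$ by at most $\kappa\int\theta|Dv|+\kappa|\T|\,\|E\|_\infty$. Thus, if $a_j\to a$ locally
uniformly, a given $\gamma$-approximation for $a$ is a $2\gamma$-approximation for $a_j$ when $j$ is
large.
\end{remark}

The following lower bound takes the place of coercivity.

\begin{lemma}\label{energy}
Let $\varphi\in C^\infty(\T)$, let $h$ be smooth and nondecreasing, and let $P\in\R^n$. There is a
constant $C$ such that, for all Lipschitz $v$ with $|v|\le M$,
\[
\int_\T A(v,Dv)\cdot D\big[h(v-\varphi)\big]\,dy\ \ge\ \frac12\int_\T h'(v-\varphi)\,e_P(v)\,dy-C.
\]
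\end{lemma}

\begin{proof}
Put $P_0=P$ and $\lambda_0=\frac12$. Let $P_1,\dots,P_{n+1}$ be the vertices of a simplex containing
the range of $2D\varphi-P$. Barycentric coordinates give smooth $\lambda_i\ge0$ with
$\sum_{i\ge0}\lambda_i=1$ and $\sum_{i\ge0}\lambda_iP_i=D\varphi$. Then
\[
A(v,Dv)\cdot(Dv-D\varphi)=\sum_i\lambda_i\big(e_{P_i}(v)+A(v,P_i)\cdot(Dv-P_i)\big).
\]
Multiply by $h'(v-\varphi)$ and integrate. With $\psi_i(y,\xi)=\lambda_i(y)h'(\xi-\varphi(y))$, the
terms
\[
\int_\T\psi_i(y,v)A(v,P_i)\cdot Dv\,dy=-\int_\T\int_0^{v(y)}D_y\psi_i\cdot A(\xi,P_i)\,d\xi\,dy
\]
are bounded independently of $v$. So are the terms containing $A(v,P_i)\cdot P_i$.
\end{proof}

\begin{proposition}\label{exist}
Let $\varphi$ be smooth, with $|\varphi|<M$ and graph in $T$, and let $\Gamma\subset\T$ be closed.
There is $K$ such that, for every $\gamma>0$, there is a $\gamma$-approximation in $T$, pinned to
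$\varphi$ on $\Gamma$, with $\Rc(r)\le K$.
\end{proposition}

\begin{proof}
The proof has three steps. Let $R\ge 1+2\|D\varphi\|_\infty$. The constants $C$ do not depend on $R$.

\smallskip
1. Set $r[v]=R\big((v-f^+)_+-(f^--v)_+\big)$ and
\[
\mathcal K=\{w\in{\rm Lip}(\T): |Dw|\le R,\ |w|\le M+1,\ w=\varphi\text{ on }\Gamma\}.
\]
This convex set is compact in $C(\T)$, and closed and bounded in $H^1(\T)$. We claim that some
$v\in\mathcal K$ satisfies, with $r=r[v]$,
\begin{equation}\label{VI}
\ell_v(w-v)+\frac1R\int_\T\big(|Dw|-|Dv|\big)\,dy\ge0\qquad\text{for all }w\in\mathcal K.
\end{equation}
We use the following classical theorem \cite{Br,HS}. If $\mathcal A$ is a continuous monotone
operator on a nonempty closed bounded convex subset of a Hilbert space, and $\Phi$ is convex and
continuous, then some $v$ in this set satisfies $\ban{\mathcal Av,w-v}+\Phi(w)-\Phi(v)\ge0$ for all
$w$ in the set. Moreover, the solutions are unchanged if $\mathcal Av$ is replaced by $\mathcal Aw$.

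For $z\in\mathcal K$, apply this with $\mathcal Av=-\dv A(z,Dv)+c\beta(z)+r[z]$ and
$\Phi(w)=R^{-1}\int|Dw|$. The second form of the inequality shows that the solution set is convex.
It also shows that its graph, as a function of $z$, is closed under uniform convergence. The
Kakutani-Fan-Glicksberg fixed point theorem gives \eqref{VI}.

\smallskip
2. Take $w=\min\{v,M\}$ in \eqref{VI}. On $\{v>M\}$ we have $r\ge0$ and $\beta(v)>0$, and
\[
\int_{\{v>M\}}A(v,Dv)\cdot Dv\ge\int_{\{v>M\}}A(v,0)\cdot Dv=0.
\]
Hence $(v-M)_+$ is constant, and it vanishes because $c\not\equiv0$. Likewise $v\ge-M$.

Let $s>0$ be the minimum of $f^+-\varphi$ and $\varphi-f^-$. Then $r(v-\varphi)\ge s|r|$. Lemma
\ref{energy} with $h(\xi)=\xi$, and \eqref{VI} with $w=\varphi$, give
\begin{equation}\label{bounds}
s\int_\T|r|\,dy-C\ \le\ \ell_v(v-\varphi)\ \le\ C.
\end{equation}
This bounds $\Rc(r)$, and it gives (ii) of Definition \ref{approx} with $\gamma=C/R$. Condition (i)
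is clear.

\smallskip
3. Let $DW=-\theta Dv+E$, with $\theta\ge0$ and $W=0$ on $\Gamma$. Put $\Lambda=2\|E\|_\infty/R$ and
\[
w=\frac{v+\tau W+\tau\Lambda\varphi}{1+\tau\Lambda},
\qquad\text{so that}\qquad
w-v=\frac{\tau\,(W-\Lambda(v-\varphi))}{1+\tau\Lambda}.
\]
For small $\tau>0$, we have $|w|\le M+1$ and
\[
(1+\tau\Lambda)|Dw|\le(1-\tau\theta)|Dv|+2\tau\|E\|_\infty\le(1+\tau\Lambda)R.
\]
Thus $w\in\mathcal K$. Insert it in \eqref{VI}, divide by $\tau$, and let $\tau\to0$. By
\eqref{bounds},
\[
\ell_v(W)\ge\Lambda\,\ell_v(v-\varphi)+\frac1R\int_\T\theta|Dv|-\frac{2|\T|}R\|E\|_\infty
\ge\frac1R\int_\T\theta|Dv|-\frac CR\|E\|_\infty.
\]
It remains to take $R$ large.
\end{proof}

\section{The Capacity of a Channel}

We first show that widening a channel lowers the reaction by at least the resulting change in the
solution. Norms without a subscript are those of $L^1(\T)$.

\begin{lemma}\label{key}
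Let $T'\Subset T$ and $K,\sigma>0$. There are $\delta,\gamma>0$, independent of $a$, with the
following property. Let $(v,r)$ be a $\gamma$-approximation in a regular channel containing $T$, and
let $(v',r')$ be a $\gamma$-approximation in a regular channel contained in $T'$, with
$\Rc(r')\le K$. Then
\begin{equation}\label{keyineq}
\|\beta(v)-\varrho_\delta*\beta(v')\|\ \le\ \Rc(r')-\Rc(r)+\sigma.
\end{equation}
\end{lemma}

\begin{proof}
We double the variables. The functions $v,r,c$ and $\mathbf A=A(v,Dv)$ are evaluated at $y$, and
$v',r',c'=c(y')$ and $\mathbf A'=A(v',Dv')$ at $y'$. Constants $C$ depend only on $\T,\vartheta,\beta$,
and $M$.

\smallskip
1. Let $S=S_\kappa$ be smooth, nondecreasing, and equal to the sign function outside
$(-\kappa,\kappa)$. Let $\rho(y,y')=\vartheta(t)\varrho_\delta(y-y')$, and define
\[
W(y)=-\int S(v-v')\rho\,dy',\qquad W'(y')=\int S(v-v')\rho\,dy.
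\]
These functions are admissible in \eqref{A} for $v$ and $v'$, with
$\theta=\int S'(v-v')\rho\,dy'$, $\theta'=\int S'(v-v')\rho\,dy$, and remainders bounded by
$C/\delta$. With $\eps$ the smaller of the two constants in \eqref{A}, and
$I:=\int\theta|Dv|+\int\theta'|Dv'|$, we obtain
\begin{equation}\label{sum}
-\ell_v(W)-\ell_{v'}(W')\le-\eps I+C\gamma/\delta.
\end{equation}

\smallskip
2. The integrals of $\mathbf A\cdot D_{y'}(S\rho)$ and $\mathbf A'\cdot D_y(S\rho)$ vanish. So the flux
terms on the left of \eqref{sum} equal
\[
\iint(\mathbf A-\mathbf A')\cdot(D_y+D_{y'})(S\rho)
=\iint S'\,(\mathbf A-\mathbf A')\cdot(Dv-Dv')\rho
-\iint S\,\big(\beta(v)-\beta(v')\big)\vartheta'\varrho_\delta.
\]
Let $\omega$ be a modulus of continuity of $A$ on a compact set containing the ranges of $(v,Dv')$ and
$(v',Dv')$. Since $|v-v'|\le\kappa$ where $S'\neq0$, monotonicity shows that the first integral on
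the right is at least $-\omega(\kappa)I$. For small $\kappa$, this is absorbed by $\eps I$. Using
$c\vartheta-\vartheta'=1$ and $|c-c'|\le C\delta$, we arrive at
\begin{equation}\label{sum2}
\iint S\,\big(\beta(v)-\beta(v')\big)\varrho_\delta+\iint S\,r\rho
\ \le\ (1+C\delta)\Rc(r')+C\delta+C\gamma/\delta.
\end{equation}

\smallskip
3. Let $f^\pm$ and $\tilde f^\pm$ bound $T$ and $T'$, and choose $s>0$ with
$|f^\pm-\tilde f^\pm|\ge3s$. Let $\kappa<s$, and let $\delta$ be so small that $\tilde f^\pm$ oscillate
by less than $s$ on balls of radius $\delta$. If $r(y)>0$ and $|y-y'|<\delta$, then
$v(y)>f^+(y)\ge\tilde f^+(y')+2s$. Therefore $S(v-v')=1$, unless $v'(y')>\tilde f^+(y')+s$. By
Definition \ref{approx}(ii), the set of such $y'$ has measure at most $\gamma/s$. The case $r(y)<0$ is
symmetric. Hence
\[
\iint S\,r\rho\ \ge\ \Big(1-\frac{C\gamma}{s\,\delta^n}\Big)\Rc(r).
\]
Insert this in \eqref{sum2} and let $\kappa\to0$. The first term tends to
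$\iint|\beta(v)-\beta(v')|\varrho_\delta$, which dominates the left-hand side of \eqref{keyineq}. Now
choose $\delta$ small, and then $\gamma$ small. The inequality first gives $\Rc(r)\le2K+1$, and then
\eqref{keyineq}.
\end{proof}

For each $T$, use Proposition \ref{exist} to fix $(1/k)$-approximations $(v^T_k,r^T_k)$,
$k\in\mathbb N$, with $\sup_k\Rc(r_k^T)<\infty$.

\begin{definition}
The \emph{capacity} of a channel $O$ is
\[
\Cp O:=\inf_{T\Subset O}\ \limsup_{k\to\infty}\Rc(r^T_k)\in[0,\infty).
\]
\end{definition}

The capacity decreases as the channel grows. If $O$ is the union of an increasing sequence of channels
$O_k$, then each $T\Subset O$ satisfies $T\Subset O_k$ for large $k$. Hence
\begin{equation}\label{cont}
\Cp O_k\downarrow\Cp O.
\end{equation}
Given $T\Subset O$, apply Lemma \ref{key} to $T\Subset\tilde T$, where $\tilde T\Subset O$. Since the
left-hand side of \eqref{keyineq} is nonnegative, we find
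\begin{equation}\label{liminf}
\liminf_{k\to\infty}\Rc(r^T_k)\ge\limsup_{k\to\infty}\Rc(r^{\tilde T}_k)\ge\Cp O.
\end{equation}

\begin{theorem}[The solution in a channel]\label{channel}
For every channel $O=\{f^-<\xi<f^+\}$, there is a unique function $u_O$, with $|u_O|\le M$, such that
\begin{equation}\label{char}
\limsup_{k\to\infty}\|\beta(v^T_k)-\beta(u_O)\|\le2(\Cp T-\Cp O)\qquad\text{for all }T\Subset O.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[\rm(i)] If $T_i\Subset O$ increase to $O$ and $k_i\to\infty$ fast enough, then
$v^{T_i}_{k_i}\to u_O$ in $L^1$. In particular, $f^-\le u_O\le f^+$.
\item[\rm(ii)] If $O'\subset O$, then $\|\beta(u_{O'})-\beta(u_O)\|\le2(\Cp O'-\Cp O)$. In particular,
$u_{O_k}\to u_O$ in $L^1$ whenever the channels $O_k$ increase to $O$.
\item[\rm(iii)] Let $a_j\to a$ locally uniformly, with $a_j$ satisfying \eqref{hyp}. Let $T\Subset O$,
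and let $u^j_T$ be the solution in $T$ for $a_j$. Then, with capacities taken for $a$,
\[
\limsup_{j\to\infty}\|\beta(u^j_T)-\beta(u_O)\|\le2(\Cp T-\Cp O).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For uniformly bounded functions, $L^1$ convergence of $\beta(v)$ is equivalent to that of $v$. We argue
in two steps.

\smallskip
1. Let $T_0\Subset T\subset\tilde T\Subset O$. By Lemma \ref{key}, both $\beta(v^T_k)$ and
$\beta(v^{\tilde T}_l)$ can be compared with one and the same mollified approximation in $T_0$. Using
\eqref{liminf}, and then taking the infimum over $T_0$, we obtain
\begin{equation}\label{cauchy}
\limsup_{k,l\to\infty}\|\beta(v^T_k)-\beta(v^{\tilde T}_l)\|\le2(\Cp T-\Cp O).
\end{equation}
Let $T_i$ be as in (i). By \eqref{cont}, $\alpha_i:=2(\Cp T_i-\Cp O)\to0$. By \eqref{cauchy} with
$T=\tilde T=T_i$, every sufficiently large $k_i$ satisfies
\[
\limsup_{l\to\infty}\|\beta(v^{T_i}_{k_i})-\beta(v^{T_i}_l)\|\le\alpha_i+1/i.
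\]
By \eqref{cauchy} again, $\beta(v^{T_i}_{k_i})$ is a Cauchy sequence, and its limit $\beta(u_O)$
satisfies \eqref{char}. Since $\alpha_i\to0$, \eqref{char} determines $u_O$. The bounds
$f^-\le u_O\le f^+$ follow from Definition \ref{approx}(ii). To obtain (ii), apply \eqref{char} to both
$O'$ and $O$, and let $T\Subset O'$ increase to $O'$.

\smallskip
2. We prove (iii). Let $\sigma\in(0,1)$. Choose $T_0\Subset T_1\Subset T\Subset T_2\Subset O$ with
$\limsup_k\Rc(r_k^{T_0})<\Cp T+\sigma$. Let $\gamma$ be suitable in Lemma \ref{key} for both pairs
$T_0\Subset T_1$ and $T\Subset T_2$, with $K=\Cp T+2$, and let $\delta$ belong to the first pair. Fix
$(\gamma/2)$-approximations $(v_0,r_0)$ in $T_0$ and $(v_2,r_2)$ in $T_2$, for the flux $a$, with
\[
\Rc(r_0)\le\Cp T+\sigma,\qquad \Rc(r_2)\ge\Cp O-\sigma.
\]
By Remark \ref{perturb}, both are $\gamma$-approximations for $a_j$ when $j$ is large. For such $j$, let
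$(v,r)$ be a $\gamma$-approximation for $a_j$ in a regular channel between $T_1$ and $T$. Comparison with
$v_0$ gives $\Rc(r)\le K$. Comparison with $v_2$ then gives $\Rc(r)\ge\Cp O-2\sigma$. Returning to the
first comparison,
\[
\|\beta(v)-\varrho_\delta*\beta(v_0)\|\le\Cp T-\Cp O+4\sigma.
\]
By (i), this bound passes to $u^j_T$. By (i), \eqref{liminf}, and Lemma \ref{key} for the flux $a$, it
also holds for $u_O$. The triangle inequality and $\sigma\to0$ give (iii).
\end{proof}

\section{Entropy Inequalities and the Comparison Principle}

We now relate the approximations to Definition \ref{sol}. First, their limits are subsolutions wherever
the lower obstacle does not act.

\begin{proposition}\label{limit}
Let $(v_i,r_i)$ be $\gamma_i$-approximations in regular channels, with $\gamma_i\to0$ and $v_i\to u$ in
$L^1(\T)$. Let $f:\T\to[-\infty,\infty)$ be upper semicontinuous. Assume that, for every continuous
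$\varphi>f$,
\begin{equation}\label{sign}
r_i\ge0\quad\text{on }\{v_i>\varphi\}\qquad\text{for all large }i.
\end{equation}
Then $u$ has a kinetic pair on $\G=\{(y,\xi):y\in\N,\ \xi>f(y)\}$, with $m=0$ for $\xi>M$.

In particular, $u$ is an entropy subsolution in every open set $U\subset\N$ on which $f=-\infty$. If the
reflected assumption holds as well, with a function equal to $+\infty$ on $U$, then $u$ is an entropy
solution in $U$.
\end{proposition}

\begin{proof}
Define $(J_i,m_i)$ from $v_i$ by \eqref{lip}, so that $\mu_{P,i}=e_P(v_i)\nu_i\ge0$.

\smallskip
1. Given $(y_0,\xi_0)\in\G$, choose a smooth $\varphi>f$ with $\varphi(y_0)<\xi_0$. Let $h$ be smooth,
with $h=0$ on $(-\infty,0]$ and $h'>0$ on $(0,\infty)$. Use $W=-h(v_i-\varphi)$ in \eqref{A}, with
$\theta=h'$ and $E=h'D\varphi$. By \eqref{sign} and Lemma \ref{energy},
$\int h'(v_i-\varphi)e_P(v_i)\,dy$ is bounded for each $P$. Thus the measures $\mu_{P,i}$ are locally
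bounded in $\G$.

The formula for $\mu_{0,i}$ determines $m_i$, and the formulas for the coordinate vectors $P$ then
determine $J_i$. Since $\chi_i\to\chi$ and $\nu_i\to\nu$, a subsequence of $(J_i,m_i)$ converges in
$\mathcal D'(\G)$. Its limit $(J,\tilde m)$ satisfies \eqref{k2} and vanishes for $|\xi|>M$.

\smallskip
2. For $\psi\in C_c^\infty(\G)$, let $\Psi(y,\xi)=\int_{-\infty}^\xi\psi(y,s)\,ds$, and define $m$ by
\[
\ban{m,\psi}:=-\ban{J,D_y\Psi}.
\]
This makes sense because $\Psi$ is supported in $\G$ and $J=0$ for $\xi>M$. Then \eqref{k1} holds, and
$m=0$ for $\xi>M$.

Let $\psi\ge0$, and use $W=-\Psi(y,v_i)$ in \eqref{A}, with $\theta=\psi(y,v_i)$. Some continuous
$\varphi>f$ lies below the support of $\psi$, so that $r_i\Psi(y,v_i)\ge0$ for large $i$. As $c=0$ on $\N$,
\[
\ban{J_i,D_y\Psi}+\ban{m_i,\psi}\le\gamma_i\|D_y\Psi\|_\infty.
\]
In the limit, $m\ge\tilde m$. Hence $(J,m)$ satisfies \eqref{k2} as well.

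\smallskip
3. On $U\times(-\infty,-M)$, we have $m=\dv F\ge0$, where $F=\int J\,d\xi$. If the reflected assumption
holds too, the reflected argument along the same subsequence gives $\dv F\le0$. Then $m=0$ for $|\xi|>M$.
\end{proof}

\begin{theorem}[Comparison principle]\label{comparison}
Let $u$ be an entropy subsolution and $w$ an entropy supersolution in $\Omega$. Suppose that there are
$\varphi\in C(\overline\Omega)$, $s>0$, and a compact set $Z\subset\Omega$ such that
\[
u\le\varphi-s,\qquad w\ge\varphi+s\qquad\text{in }\Omega\setminus Z.
\]
Then $u\le w$ in $\Omega$.
\end{theorem}

\begin{proof}
We compare both functions with the same Lipschitz approximation.

\smallskip
1. After decreasing $s$, we may assume that $\varphi\in C^\infty(\T)$. Choose an open set $U$ with
$Z\subset U\Subset\Omega$, and let $M>\|\varphi\|_\infty$. Let $(v,r)$ be a $\gamma$-approximation in
$\T\times(-M,M)$, pinned to $\varphi$ on $\Gamma=\T\setminus U$. Then $r=0$. Fix $\delta$, independently
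of $\gamma$, so that $4\delta$ is less than $\dist(Z,\Gamma)$ and $\dist(U,\partial\Omega)$, and so that
$\varphi$ oscillates by less than $s/2$ on balls of radius $\delta$. Let $\zeta\in C_c^\infty(\Omega)$ be
nonnegative and equal to $1$ on the $2\delta$-neighborhood of $U$.

Let $h=h_\kappa$ be smooth and nondecreasing, with $h=0$ on $(-\infty,0]$ and $h=1$ on $[\kappa,\infty)$.
We evaluate $v$ at $y$, and $u$ and its kinetic pair at $y'$. With
$\rho=\vartheta(t)\varrho_\delta(y-y')$, set
\[
\Psi(y',\xi)=\int_\T h(\xi-v)\rho\,dy,\qquad W(y)=\int_\Omega h(u-v)\rho\,dy'.
\]
If $y\in\Gamma$ and $|y-y'|<\delta$, then $y'\notin Z$ and $v(y)>\varphi(y')-s/2$. Hence $W=0$ on $\Gamma$.
For the same reason, the points $y\in\Gamma$ contribute to $\Psi$ only in the region
$\{y'\notin Z,\ \xi>\varphi(y')-s\}$. There $\chi$, $\nu$, and $J$ vanish, by Remark \ref{elem}(i). So in
every term containing $\chi$, $\nu$, or $J$, we may take $y\in U$, $\zeta=1$, and $\vartheta'=-1$.

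\smallskip
2. Since $J$ and $m$ vanish for large $\xi$, we may test \eqref{k1} with $\zeta\Psi$. An integration by
parts in $y$ gives
\[
D_{y'}\Psi=\int_\T\big(h(\xi-v)\vartheta'\varrho_\delta\,\mathbf e_0-h'(\xi-v)Dv\,\rho\big)\,dy.
\]
Using $J_0=-\beta\nu$, we obtain
\[
0=\iint\beta(u)h(u-v)\varrho_\delta+\int_\T\ban{m-Dv(y)\cdot J,\ \zeta\,h'(\xi-v(y))\rho}\,dy.
\]
For each $y$, apply \eqref{k2} with $P=Dv(y)$. The last term is at least
\[
-\iiint\chi\,h'(\xi-v)\,A(\xi,Dv)\cdot D_{y'}\rho\,d\xi\,dy'dy
-\iint h'(u-v)\,A(u,Dv)\cdot Dv\,\rho\,dy'dy.
\]
In both integrals, the first argument of $A$ is within $\kappa$ of $v$. Replacing it by $v$ costs at most
$\omega(\kappa)(C/\delta+\int\theta|Dv|)$, where $\theta=\int_\Omega h'(u-v)\rho\,dy'$ and $\omega$ is a
local modulus of continuity of $A$. Also,
\[
DW=-\theta Dv+E,\qquad
E=-\int_\Omega h(u-v)\big(D_{y'}\rho+\varrho_\delta\mathbf e_0\big)\,dy',\qquad |E|\le C/\delta.
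\]
Since $\int\chi\,h'(\xi-v)\,d\xi=h(u-v)$ and $A\cdot\mathbf e_0=-\beta$, it follows that
\[
\iint\big(\beta(u)-\beta(v)\big)h(u-v)\varrho_\delta+\int_\T A(v,Dv)\cdot DW\,dy
\le\omega(\kappa)\Big(\frac C\delta+\int_\T\theta|Dv|\,dy\Big).
\]

\smallskip
3. The second term on the left is $\ell_v(W)$, because $r=0$ and $cW=0$. Apply \eqref{A}, and let
$\kappa\to0$ with $v$ fixed. This gives
\[
\int_\Omega\int_\T\big(\beta(u(y'))-\beta(v(y))\big)_+\varrho_\delta(y-y')\,dy\,dy'\le C\gamma/\delta.
\]
By reflection, the same bound holds for $\big(\beta(v(y))-\beta(w(y'))\big)_+$. Adding the two bounds,
$\int_\Omega(\beta(u)-\beta(w))_+\le C\gamma/\delta$. Since $\gamma$ is arbitrary, $u\le w$.
\end{proof}

\section{The Dirichlet Problem on General Open Sets}

From now on, each $g\in C(\partial\Omega)$ is extended to a continuous function on $\T$.

\begin{definition}
The \emph{upper class} $\mathcal U(g)$ consists of the entropy supersolutions $w$ in $\Omega$ such that
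\[
\eliminf_{\Omega\ni y\to y_0}w(y)>g(y_0)\qquad\text{for every }y_0\in\partial\Omega.
\]
The \emph{lower class} $\mathcal L(g)$ consists of the entropy subsolutions $u$ with
$\elimsup_{y\to y_0} u<g(y_0)$ for every $y_0\in\partial\Omega$. The \emph{Perron solutions} are
$\uH g=\inf\mathcal U(g)$ and $\lH g=\sup\mathcal L(g)$, taken in the lattice of measurable functions
modulo null sets. The datum $g$ is \emph{resolutive} if they coincide, and their common value is then
denoted by $Hg$.
\end{definition}

By compactness of $\partial\Omega$, every $w\in\mathcal U(g)$ satisfies $w\ge g+s$ outside a compact subset
of $\Omega$, for some $s>0$. Therefore
\begin{equation}\label{onesided}
\uH(g+\lambda)\downarrow\uH g,\qquad\lH(g-\lambda)\uparrow\lH g\qquad\text{as }\lambda\downarrow0.
\end{equation}
For the same reason, Theorem \ref{comparison} gives
\begin{equation}\label{nonstrict}
z\le\uH g\quad\text{for every entropy subsolution $z$ with }\elimsup z\le g\text{ on }\partial\Omega,
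\end{equation}
together with the reflected statement for $\lH g$.

Since boundary values need not be attained, we also record a weak form of the boundary condition.

\begin{definition}\label{bc}
Extend $u\in L^\infty(\Omega)$ by $g$ outside $\Omega$. We say that $u$ satisfies the \emph{entropy boundary
condition} if it has a kinetic pair on
\[
\{(y,\xi)\in\N\times\R:\ y\in\Omega\ \text{ or }\ \xi>g(y)\}
\]
with $m=0$ for large $\xi$, and if the reflected statement holds as well.
\end{definition}

\begin{theorem}[The Dirichlet problem]\label{main}
Let $\Omega\subset\R^{1+d}$ be a nonempty bounded open set, let \eqref{hyp} hold, and let
$g\in C(\partial\Omega)$.
\begin{enumerate}
\item[\rm(i)] $\min_{\partial\Omega}g\le\lH g\le\uH g\le\max_{\partial\Omega}g$. Every entropy solution that
attains the values $g$ continuously lies between $\lH g$ and $\uH g$.
\item[\rm(ii)] If $g'\in C(\partial\Omega)$ and $g<g'$, then $\uH g\le\lH g'$.
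\item[\rm(iii)] $\lH g$ and $\uH g$ are entropy solutions, and they satisfy the entropy boundary condition.
\item[\rm(iv)] $g+\lambda$ is resolutive for all $\lambda\in\R$ outside a countable set.
\item[\rm(v)] The resolutive data are exactly the continuity points of
$\uH:C(\partial\Omega)\to L^1(\Omega)$. They form a dense $G_\delta$ set.
\end{enumerate}
\end{theorem}

\begin{proof}
Constants are entropy solutions, so (i) follows from \eqref{nonstrict} and its reflection. The rest takes
three steps. In each of them, $M$ is larger than the moduli of the finite obstacles that are used.

\smallskip
1. Let $h<h'$ be continuous on $\T$, with $g<h<h'<g'$ on $\partial\Omega$. Consider the channel
\[
O=(\Omega\times\R)\cup\{(y,\xi):h(y)<\xi<h'(y)\}.
\]
Let $\Omega_k\Subset\Omega$ be open sets increasing to $\Omega$. Keep the lower obstacle on the layer
$\Omega\setminus\Omega_k$, that is, set
\[
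O_k=\{(y,\xi)\in O:\ y\in\Omega_k\ \text{ or }\ \xi>h(y)\}.
\]
The upper function $f^+$ of $O_k$ is $+\infty$ on $\Omega$. If regular channels exhaust $O_k$, their upper
functions eventually exceed any given continuous $\varphi<f^+$. Thus the reflection of \eqref{sign} holds
for the approximations in Theorem \ref{channel}(i), and $u_{O_k}$ is an entropy supersolution in $\Omega$.
Moreover, $u_{O_k}\ge h$ on $\Omega\setminus\Omega_k$. Hence $u_{O_k}\in\mathcal U(g)$.

The channels $O_k$ increase to $O$, so Theorem \ref{channel}(ii) yields $\uH g\le u_O$. If we keep the upper
obstacle on the layer instead, we obtain members of $\mathcal L(g')$. Their channels increase to the same
$O$. Therefore
\begin{equation}\label{sandwich}
\uH g\le u_O\le\lH g'\qquad\text{in }\Omega,
\end{equation}
which proves (ii).

\smallskip
2. For $0<\lambda\le1$, let $O^\lambda$ be the channel $O$ of Step 1 with $h=g+\lambda$ and
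$h'=g+3\lambda$. By \eqref{sandwich}, $\uH g\le u_{O^\lambda}\le\uH(g+4\lambda)$ in $\Omega$. By
\eqref{onesided},
\begin{equation}\label{Olambda}
u_{O^\lambda}\to\uH g\quad\text{in }L^1(\Omega),\qquad
u_{O^\lambda}\to g\quad\text{in }L^1(\T\setminus\Omega)\qquad\text{as }\lambda\to0.
\end{equation}
Use Theorem \ref{channel}(i) to choose $(1/i)$-approximations $(v_i,r_i)$ with
$\|v_i-u_{O^{1/i}}\|\le1/i$, in regular channels that contain $\overline{\Omega_i}\times[-M,M]$ and the
graph of $g+2/i$. Then $r_i=0$ on $\Omega_i$, and $r_i\,(v_i-g-2/i)\ge0$ everywhere.

Let $f=-\infty$ on $\Omega$ and $f=g$ elsewhere. A continuous $\varphi>f$ exceeds $g+2/i$ outside $\Omega_i$
for large $i$. So \eqref{sign} holds, and its reflection holds for the same reason. Proposition \ref{limit}
now proves (iii) for $\uH g$. The statement for $\lH g$ follows by reflection.

\smallskip
3. The function $\lambda\mapsto\int_\Omega\uH(g+\lambda)\,dy$ is nondecreasing, so it is continuous outside
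a countable set. By (i) and (ii),
\[
\uH(g+\lambda-s)\le\lH(g+\lambda)\le\uH(g+\lambda)\qquad\text{for all }s>0.
\]
Letting $s\to0$ proves (iv). It also shows that every continuity point of $\uH$ is resolutive. Conversely,
if $|\tilde g-g|\le s$, then $\lH(g-s)\le\uH\tilde g\le\uH(g+s)$. So $\uH$ is continuous at every resolutive
$g$, by \eqref{onesided}. The continuity points of a map between metric spaces form a $G_\delta$ set, and
this set is dense by (iv).
\end{proof}

\begin{corollary}\label{sym}
Let $\Omega$ be any nonempty bounded open set, and let \eqref{hyp} hold.
\begin{enumerate}
\item[\rm(i)] If $\beta(\xi)=\xi$ and $a$ is independent of $\xi$, then every continuous datum is resolutive.
\item[\rm(ii)] If $A(s\xi,sP)=s^qA(\xi,P)$ for some $q>0$ and all $s>0$, then every positive continuous datum
is resolutive.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), entropy supersolutions are preserved by adding a constant $\lambda$. Indeed, translate the
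kinetic pair in $\xi$, and add $-\lambda\mathbf e_0\nu$ to $J$ and $-\lambda\partial_t\chi$ to $m$. Hence
$\uH g-s=\uH(g-s)\le\lH g$ for $s>0$. In case (ii), they are preserved by multiplication by $s>0$: push
$(s^qJ,s^{q+1}m)$ forward under $\xi\mapsto s\xi$. Hence $s\uH g=\uH(sg)\le\lH g$ for $0<s<1$. Let $s\to0$ and
$s\to1$, respectively.
\end{proof}

Case (ii) includes the relativistic heat equation and Trudinger's equation
$\partial_t(|u|^{q-1}u)=\dv_x(|\nabla u|^{q-1}\nabla u)$.

\begin{remark}[Normal traces]
Definition \ref{bc} is a sign condition on Cauchy entropy fluxes. Suppose that $a$ is bounded for bounded
$\xi$, as it is for hyperbolic and saturated fluxes. Dividing \eqref{k2} by $|P|$ and letting $|P|\to\infty$
gives $|J|\le C\nu$. Let $B\subset\N$ be a ball on which $g<k$, and let $\eta$ be convex with $\eta'=0$ on
$(-\infty,k]$. Then the field $Q_\eta$ of \eqref{entropy} is bounded, vanishes in $B\setminus\Omega$, and
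satisfies $\dv Q_\eta\le0$ in all of $B$. By \cite[Theorem 4.1]{CCT}, its normal trace on
$\partial\Omega\cap B$ is the nonnegative Radon measure $-\one_{\partial\Omega}\dv Q_\eta$. By
\cite[Theorem 5.1]{CCT}, this trace is the limit of the classical outflows through interior approximations of
$\Omega$. So such entropies can only leave $\Omega$, which is the content of the conditions in
\cite{BLN,Otto}.

On a general open set, this condition alone does not select a solution. For instance, it is satisfied by a
solution that ignores a slit in $\Omega$. This is why uniqueness is formulated through the Perron classes.
\end{remark}

\section{Solutions as Limits over Interior Approximations}

We now show that $Hg$ is produced by Wiener's procedure, even when the flux is regularized as well. The main
cases are $a_j=a$ and the vanishing viscosity approximation $a_j=a+p/j$.

\begin{theorem}[Interior approximation]\label{stab}
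Let $g\in C(\overline\Omega)$ have resolutive boundary values, and let $\Omega_k\Subset\Omega$ be any open sets
increasing to $\Omega$. Let $g_j\to g$ in $C(\overline\Omega)$, and let $a_j\to a$ locally uniformly, with $a_j$
satisfying \eqref{hyp}. Let $u_{k,j}$ be any function lying between the two Perron solutions on $\Omega_k$ for
the flux $a_j$ and the datum $g_j$. Then
\[
\lim_{k\to\infty}\ \limsup_{j\to\infty}\int_{\Omega_k}|u_{k,j}-Hg|\,dy=0.
\]
\end{theorem}

\begin{proof}
Let $O^\lambda$ be as in \eqref{Olambda}, and let $T\Subset O^\lambda$ have lower function $f^-$. Then
$f^->g+\lambda$ on a neighborhood of $\T\setminus\Omega$, and hence near $\partial\Omega_k$ for large $k$. For
such $k$, raise the upper function of $T$ inside $\Omega$ until it exceeds $M$ on $\overline{\Omega_k}$. This
gives a regular channel $T_k$ with $T\subset T_k\Subset O^\lambda$.

The approximations that converge to $u^j_{T_k}$ eventually have $r\le0$ on $\overline{\Omega_k}$. Apply the
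reflection of Proposition \ref{limit}, with the function equal to $+\infty$ on $\Omega_k$ and to $-M$ elsewhere.
It shows that $u^j_{T_k}$ is an entropy supersolution for $a_j$ in $\Omega_k$. Also, $u^j_{T_k}\ge f^-$, and
$f^->g_j$ on $\partial\Omega_k$ for large $j$. Thus $u^j_{T_k}$ belongs to the upper class, and
$u_{k,j}\le u^j_{T_k}$. By Theorem \ref{channel}(iii),
\[
\limsup_{j\to\infty}\int_{\Omega_k}\big(\beta(u_{k,j})-\beta(u_{O^\lambda})\big)_+dy
\le2(\Cp T_k-\Cp O^\lambda)\le2(\Cp T-\Cp O^\lambda).
\]
Let $k\to\infty$, then let $T$ increase to $O^\lambda$, and finally let $\lambda\to0$. By \eqref{cont} and
\eqref{Olambda},
\[
\lim_{k\to\infty}\limsup_{j\to\infty}\int_{\Omega_k}\big(\beta(u_{k,j})-\beta(\uH g)\big)_+dy=0.
\]
By reflection, the same holds for $\big(\beta(\lH g)-\beta(u_{k,j})\big)_+$. Since $\uH g=\lH g$ and the
functions $u_{k,j}$ are uniformly bounded, the theorem follows.
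\end{proof}

\begin{remark}
Suppose that $\Omega_k$ is a cylinder, and that $z\in C(\overline{\Omega_k})$ is a locally Lipschitz solution
for $a_j$ with $z=g_j$ on the parabolic boundary. Truncate $z$ at a time just below the top, as in Lemma
\ref{classical}, and apply \eqref{nonstrict} and its reflection. This shows that $z$ is an admissible choice of
$u_{k,j}$. Thus Theorem \ref{stab} covers the classical solutions of regularized problems.
\end{remark}

\section{An Exceptional Boundary Datum}

We conclude by showing that the countable set in Theorem \ref{main}(iv) can be nonempty.

\begin{example}\label{ex}
Let $d=2$ and $\beta(\xi)=\xi$. Write $s=|x|$, and set
\[
a(\xi,p)=\min\{4|p|^2,\xi^{-2}\}\frac p{|p|},\qquad
\Omega=(0,\tfrac15)\times\{0<s<\tfrac12\},\qquad g=\sqrt s,
\]
with $a(\xi,0)=0$ and $0^{-2}=\infty$. The flux is continuous. It is monotone because it is radial in $p$ with
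nondecreasing modulus. We claim that $g$ is not resolutive.

The function $\sqrt s$ has flux $x/s^2$, so it is a solution in $\Omega$. It attains $g$, and hence
$\lH g\le\sqrt s$.

We now build a subsolution that exceeds $\sqrt s$ somewhere. Let $N(s)=\frac14+s^2\in[\frac14,\frac12]$, and
define
\[
q(t,s)=2\min\{t,\tfrac15-t\}+\frac12\int_0^s\sqrt{N(\tau)/\tau}\,d\tau,
\qquad z=\min\{q,2\sqrt s\}.
\]
The integral term is at most $\sqrt{s/2}$, so that $q\le\frac7{10}<\sqrt{1/2}$. It follows that
$z\in C(\overline\Omega)$ and $z\le g$ on $\partial\Omega$. Since $4q_s^2=N/s$, the flux of $z$ is
\[
a(z,\nabla z)=\Phi\,\frac x{s^2},\qquad\Phi=\min\{N,\ s/z^2\}.
\]
The function $\Phi$ is locally Lipschitz in $\Omega$, and $\dv_xa(z,\nabla z)=\Phi_s/s$. Almost every point
falls under one of three cases.
\begin{enumerate}
\item[(a)] If $z=2\sqrt s$, then $\Phi=\frac14$ and $z_t=0=\Phi_s/s$.
\item[(b)] If $z=q$ and $\Phi=N$, then $\Phi_s/s=2\ge z_t$.
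\item[(c)] If $z=q$ and $\Phi=s/q^2<N$, then $2sq_s/q=\sqrt{sN}/q<N\le\frac12$. Hence
\[
\frac{\Phi_s}s=\frac{1-2sq_s/q}{sq^2}\ge\frac1{2sq^2}>2\ge z_t.
\]
\end{enumerate}
By Lemma \ref{classical}, $z$ is an entropy subsolution, and \eqref{nonstrict} gives $\uH g\ge z$. On the open
set where $\sqrt s<2\min\{t,\frac15-t\}$, we therefore have
\[
\uH g\ge z>\sqrt s\ge\lH g.
\]
By Theorem \ref{main}, $\uH g$ and $\lH g$ are two different entropy solutions with the same datum. The solutions
for the resolutive data $g+\lambda$ converge to the first as $\lambda\downarrow0$, and to the second as
$\lambda\uparrow0$.
\end{example}

\end{document}
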